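\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Construction}[Thm]{Construction}
\newtheorem{rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\operatorname{T}}

\title{An internal asymmetry from unequal matrix sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
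We give a short proof of the theorem of Hirshberg and Phillips that the
Elliott invariant of a simple unital AH algebra with stable rank one can
have an automorphism of order two which does not lift to the algebra.
\end{abstract}

\maketitle

The Elliott invariant $\Ell(A)$ of a unital $C^*$-algebra $A$ records
$K_0(A)$ with its order and the class $[1]$, the group $K_1(A)$, the
tracial state space $\T(A)$, and the values of traces on $K_0(A)$. For the
algebras covered by the classification theorem, every automorphism of
$\Ell(A)$ comes from an automorphism of~$A$. Hirshberg and
Phillips~\cite{HP1} showed that this fails for simple unital AH algebras
with stable rank one, even for automorphisms of order two. The purpose of
this paper is to prove their theorem by a short, elementary argument.

The example in~\cite{HP1} joins two direct systems by point evaluations.
One has rapid dimension growth, as in the work of Villadsen~\cite{V} and
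Toms~\cite{T2}. The other consists of interval algebras, chosen by the
method of Thomsen~\cite{Th} to have the same tracial state space. An
automorphism of the invariant which exchanges the two systems is obtained
by approximate intertwining of order unit spaces. It does not lift because
two corners have different radii of comparison, one of which is estimated
using Niu's mean dimension theorem~\cite{N}. A second proof is contained
in~\cite{HP2}, where two Villadsen systems are joined, and the radii of
comparison, the $K$-theory, and the traces of the limit are determined.
Elliott and Niu~\cite{EN} found a related asymmetry. Using a comparison
radius function, they exhibit Villadsen algebras whose automorphisms are
not transitive on the extreme traces, although by~\cite{ELN} the tracial
state space is the Poulsen simplex.

Here is the idea of our proof. We also join two systems, but they have the
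same spaces and the same coordinate projections, and differ in their
matrix sizes:
\[
\xymatrix@C=3.2em{
C(X_0, M_{r(0)}) \ar[r] \ar@<.5ex>[r] \ar@<1ex>[r] \ar@{.>}[dr]
 & C(X_1, M_{r(1)}) \ar[r] \ar@<.5ex>[r] \ar@<1ex>[r] \ar@{.>}[dr]
 & C(X_2, M_{r(2)}) \ar[r] \ar@<.5ex>[r] \ar@<1ex>[r] \ar@{.>}[dr]
 & \cdots \\
C(X_0, M_{4r(0)}) \ar[r] \ar@<-.5ex>[r] \ar@<-1ex>[r] \ar@{.>}[ur]
 & C(X_1, M_{4r(1)}) \ar[r] \ar@<-.5ex>[r] \ar@<-1ex>[r] \ar@{.>}[ur]
 & C(X_2, M_{4r(2)}) \ar[r] \ar@<-.5ex>[r] \ar@<-1ex>[r] \ar@{.>}[ur]
 & \cdots }
\]
The dotted arrows are point evaluations, with multiplicity $1$ going up
and $16$ going down. With these multiplicities they fill the same
\emph{fraction} of the matrices in both rows. So exchanging the rows
commutes exactly with the connecting maps on traces, and it also acts on
$K_0$ of the limit. No intertwining is needed, and the invariant never has
to be computed. Comparison, however, depends on actual ranks rather than
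normalized ones, and it detects the factor~$4$. Let $q$ be the identity of
the upper left algebra. A gap in trace of twice $q$ turns out to be enough
for comparison, by a dimension count. A gap of twice $1 - q$ is not, as
one explicit element of the initial level shows.

The joining of two systems, and the plan of distinguishing $q$ from
$1 - q$ by comparison, are from~\cite{HP1}; our system belongs to the
general class of multiseed Villadsen systems of~\cite{HP2}. The Chern class
obstruction is Villadsen's~\cite{V}, and its use for positive elements over
contractible spaces is due to Toms~\cite{T2}. Toms also observed that
passing to a matrix algebra can change the radius of comparison without
changing the Elliott invariant \cite[Section~6]{T1}. Our contribution is
the balanced choice of multiplicities, which produces this effect inside
one simple algebra with an exact symmetry of the invariant. Apart from
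textbook material, the proof quotes only the theorem of Elliott, Ho, and
Toms~\cite{EHT}, which, as in~\cite{HP1}, gives stable rank one.

Section~\ref{Sec_Comp} constructs the algebra and proves the two statements
about comparison. Section~\ref{Sec_Inv} constructs the automorphism of the
invariant, and Section~\ref{Sec_Main} deduces the theorem.

\section{Success and failure of comparison}\label{Sec_Comp}

We write $M_{l,k}$ for the complex $l \times k$ matrices, $\Tr$ for the
usual trace on a matrix algebra, and $\tr$ for the normalized trace. A
tracial state $\tau$ on $A$ is extended to $M_2(A)$ as $\Tr \otimes \tau$,
and the extension, which has norm~$2$, is again called~$\tau$.

\begin{Construction}\label{Cn}
Throughout, $n = 0, 1, 2, \ldots$.
\begin{enumerate}
\item
Set $d(n) = 4^{n+2}$ and $s(0) = r(0) = 1$, and define
\[
s(n+1) = d(n) s(n), \qquad r(n+1) = (d(n) + 4) r(n).
\]
Then
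\begin{equation}\label{Eq_Ratio}
\frac{r(n)}{s(n)} = \prod_{j=1}^{n} (1 + 4^{-j})
 < \exp \left( \frac{1}{3} \right) < \frac{3}{2}.
\end{equation}
\item
Let $B = \{ y \in M_2 \mid y \geq 0, \ \Tr(y) = 1 \}$, a closed ball of
real dimension~$3$. Its boundary $Z \cong \C \mathbb{P}^1$ consists of the
rank one projections, whose ranges form the tautological line bundle $L$
over~$Z$. Set $X_n = B^{s(n)}$, a compact convex subset of $\R^{3 s(n)}$.
Let $P_1, \ldots, P_{d(n)}$ be the coordinate projections from
$X_{n+1} = X_n^{d(n)}$ to~$X_n$.
\item
Choose a sequence $z_0, z_1, \ldots$ in $\prod_{j=1}^{\infty} B$, every
tail of which is dense. Let $x_n \in X_n$ consist of the first $s(n)$
coordinates of~$z_n$.
\item
Set $C_n = C(X_n, M_{r(n)}) \oplus C(X_n, M_{4 r(n)})$. Define
$\gamma_n \colon C_n \to C_{n+1}$ by $\gamma_n(f, g) = (f', g')$, where
\begin{equation}\label{Eq_Maps}
\begin{split}
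f' & = \diag \bigl( f \circ P_1, \ldots, f \circ P_{d(n)}, \,
        g(x_n) \bigr), \\
g' & = \diag \bigl( g \circ P_1, \ldots, g \circ P_{d(n)}, \,
        \underbrace{f(x_n), \ldots, f(x_n)}_{16 \text{ times}} \bigr).
\end{split}
\end{equation}
These matrices have sizes $(d(n) + 4) r(n) = r(n+1)$ and
$(4 d(n) + 16) r(n) = 4 r(n+1)$. Thus $\gamma_n$ is a unital injective
homomorphism.
\item
Set $C = \varinjlim C_n$, and regard each $C_n$ as a subalgebra of~$C$. Set
$q = (1, 0) \in C_0$.
\end{enumerate}
\end{Construction}

If $c$ is an element of $C_m$, or a matrix over $C_m$, and $n \geq m$, we
write $c_{n,1}$ and $c_{n,2}$ for its two components at level~$n$. They are
matrix valued functions on~$X_n$. The projections $q_{n,i}$ are constant,
and both $q_{1,1}$ and $q_{1,2}$ have rank $16 = s(1)$. By
\eqref{Eq_Maps} and induction,
\begin{equation}\label{Eq_Rankq}
\rank(q_{n,i}) \geq s(n) \qquad \text{for $n \geq 1$ and $i = 1, 2$.}
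\end{equation}

\begin{Lemma}\label{L_Simple}
The algebra $C$ is a simple unital separable AH algebra with stable rank
one.
\end{Lemma}

\begin{proof}
A nonzero closed ideal of $C$ contains a nonzero element $c$ of
some~$C_m$. Choose $i$ with $c_{m,i} \neq 0$. For $n \geq m$, the first
diagonal block of $c_{n,i}(x_n)$ is the value of $c_{m,i}$ at the first
$s(m)$ coordinates of~$z_n$. So $c_{n,i}(x_n) \neq 0$ for some~$n$. By
\eqref{Eq_Maps}, one component of $c$ at level $n + 1$ vanishes nowhere,
and hence both components at level $n + 2$ vanish nowhere. Therefore $c$ is
full in $C_{n+2}$, and the ideal contains~$1$.

By \cite[Theorem~4.1]{EHT}, a simple direct limit of a sequence of finite
direct sums of algebras $C(X, M_k)$, with $X$ compact, connected, and
metrizable, has stable rank one if the connecting maps are unital and
diagonal. Here diagonal means block diagonal, with blocks of the form
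$f \mapsto f \circ \lambda$ for continuous maps~$\lambda$. The maps
\eqref{Eq_Maps} have this form.
\end{proof}

We distinguish $q$ from $1 - q$ by the following property. It is a
simplified form of the comparison conditions used in \cite{HP1, HP2, EN}.

\begin{Def}\label{D_Forces}
A projection $p \in C$ \emph{forces comparison} if, whenever $e \in C$ is a
projection and $b \in M_2(C)$ is a positive contraction such that
\[
\tau(b) \geq \tau(e) + 2 \tau(p) \qquad \text{for all $\tau \in \T(C)$,}
\]
there is $v \in M_{2,1}(C)$ with $v^* b v \geq e$.
\end{Def}

\begin{Lemma}\label{L_Fails}
The projection $1 - q$ does not force comparison.
\end{Lemma}

\begin{proof}
Let $f \colon B \to M_2$ be the inclusion, and set
\[
b = (f, 1) \in C(B, M_2) \oplus C(B, M_8) = M_2(C_0).
\]
This is a positive contraction. Since $\Tr(f(y)) = 1$ for all~$y$, we have
$\tau(b) = \tau(q) + 2 \tau(1 - q)$ for all $\tau \in \T(C)$. Suppose that
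$v^* b v \geq q$ for some $v \in M_{2,1}(C)$. Approximating~$v$, we find
$n \geq 1$ and $w \in M_{2,1}(C_n)$ such that
\begin{equation}\label{Eq_w}
w^* b w \geq q - \tfrac{1}{2}.
\end{equation}

Write $s = s(n)$. By \eqref{Eq_Maps} and induction, up to a fixed
permutation of the basis we have
\[
b_{n,1}(y_1, \ldots, y_s) = \diag(y_1, \ldots, y_s, h)
\qquad \text{for $y_1, \ldots, y_s \in B$,}
\]
where $h$ is a constant matrix of size $2 (r(n) - s)$. By
\eqref{Eq_Ratio}, the rank $t$ of $h$ is less than~$s$. Over
$Z^s \subset X_n$, the ranges of $b_{n,1}$ form a vector bundle~$E$, the
direct sum of the Cartesian product $L^{\times s}$ and a trivial bundle of
rank~$t$. The Whitney product formula \cite[Section~14]{MS} and the
K\"unneth theorem show that its $s$-th Chern class is
\[
c_s(E) = c_1(L) \times \cdots \times c_1(L) \neq 0
\qquad \text{in $H^{2s}(Z^s; \Z)$.}
\]

By \eqref{Eq_Rankq}, the range of the constant projection $q_{n,1}$
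contains a subspace $V$ of dimension~$s$. By \eqref{Eq_w}, the matrix
$b_{n,1}(y) w_{n,1}(y)$ is injective on $V$ for every $y \in Z^s$. So $E$
has a trivial subbundle of rank~$s$. A complement $E'$ of this subbundle
has rank $t < s$, whence $c_s(E) = c_s(E') = 0$. This is a contradiction.
\end{proof}

For the projection $q$ we need a dimension count. The next lemma is an easy
case of Toms' comparison theorem \cite[Theorem~4.6]{T3}. We prove it
directly, by a standard general position argument.

\begin{Lemma}\label{L_GenPos}
Let $X \subset \R^D$ be compact, let $k \geq 1$, and let
$a \in C(X, M_N)$ be positive, with $\rank(a(x)) \geq k + D/2$ for all
$x \in X$. Then there is $w \in C(X, M_{N,k})$ such that $w^* a w = 1_k$.
\end{Lemma}

\begin{proof}
Set $l = k + \lceil D/2 \rceil$, and let $\Sigma \subset M_{l,k}$ be the
closed set of noninjective matrices. We claim that, for compact
$U \subset \R^D$, the open set $\Omega_U = C(U, M_{l,k} \setminus \Sigma)$
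is dense in $C(U, M_{l,k})$. A matrix is in $\Sigma$ when one of its
columns is a linear combination of the others, so $\Sigma$ is a union of
$k$ polynomial images of $\C^{(k-1)(l+1)}$. Since
$D + 2(k-1)(l+1) < 2kl$, for every polynomial map
$h \colon \R^D \to M_{l,k}$ the set
$\{ h(x) - \sigma \mid x \in \R^D, \ \sigma \in \Sigma \}$ has measure
zero. For any matrix $y$ outside this set, $(h - y)|_U \in \Omega_U$. As
$y$ can be arbitrarily small, the claim follows from the Stone--Weierstrass
theorem.

Cover $X$ by finitely many compact subsets $U$, on each of which some fixed
$l$ rows of $a$ are linearly independent. Let $a_U \in C(U, M_{l,N})$
consist of these rows. The bounded linear map
\[
C(X, M_{N,k}) \to C(U, M_{l,k}), \qquad v \mapsto a_U \cdot v|_U,
\]
is surjective, by the Tietze extension theorem and because $a_U$ has the
right inverse $a_U^* (a_U a_U^*)^{-1}$. So it is an open map, and the
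preimage of $\Omega_U$ is open and dense. Choose $v$ in the intersection of
these finitely many preimages. Then $a(x) v(x)$ is injective for all
$x \in X$, so $v^* a v$ is invertible. Take $w = v (v^* a v)^{-1/2}$.
\end{proof}

\begin{Lemma}\label{L_Holds}
The projection $q$ forces comparison.
\end{Lemma}

\begin{proof}
Let $e$ and $b$ be as in Definition~\ref{D_Forces}, with $p = q$. Since $C$
is simple and $\T(C)$ is compact, there is $\ep > 0$ such that
$\tau(q) \geq 8 \ep$ for all $\tau \in \T(C)$. Conjugating $e$ by a unitary
affects neither the hypothesis nor the conclusion, so we may assume that
$e \in C_m$ for some $m \geq 1$. Increasing~$m$, choose a positive
contraction $b_0 \in M_2(C_m)$ with $\| b - b_0 \| < \ep$, and set
$a = (b_0 - \ep)_+$. Then
\begin{equation}\label{Eq_aba}
a b a \geq a (b_0 - \ep) a = a^3.
\end{equation}
Also $\| a - b \| < 2 \ep$, so every $\tau \in \T(C)$ satisfies
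$\tau(a) > \tau(b) - 4 \ep$, and therefore
\begin{equation}\label{Eq_Gap}
\tau(a) > \tau(e) + \tfrac{3}{2} \tau(q).
\end{equation}
For $n \geq m$, the set of $\tau \in \T(C_n)$ which violate \eqref{Eq_Gap}
is compact. These sets form an inverse system with empty limit, so one of
them is empty. Fix such an~$n$.

Let $i \in \{1, 2\}$ and set $k = \rank(e_{n,i})$. Apply \eqref{Eq_Gap} to
the tracial states $c \mapsto \tr(c_{n,i}(x))$ on~$C_n$. Using
$0 \leq a \leq 1$ and \eqref{Eq_Rankq}, we get
\[
\rank(a_{n,i}(x)) \geq \Tr(a_{n,i}(x))
 > k + \tfrac{3}{2} \rank(q_{n,i}) \geq k + \tfrac{3}{2} s(n)
\]
for all $x \in X_n \subset \R^{3 s(n)}$. If $k \geq 1$, then
Lemma~\ref{L_GenPos} gives $w$ with $w^* a_{n,i}^3 w = 1_k$. Since $X_n$ is
contractible, $e_{n,i} = u u^*$ for a continuous matrix valued function $u$
with $k$ columns. So $v_i = w u^*$ satisfies
$v_i^* a_{n,i}^3 v_i = e_{n,i}$. If $k = 0$, the same holds with $v_i = 0$.

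Now $v = (v_1, v_2) \in M_{2,1}(C_n)$ satisfies $v^* a^3 v = e$, and
\eqref{Eq_aba} gives $(a v)^* b (a v) \geq e$.
\end{proof}

\section{The tracial state space and $K$-theory}\label{Sec_Inv}

An automorphism of $\Ell(C)$ is a triple $(F_0, F_1, H)$, in which $F_0$ is
an order automorphism of $K_0(C)$ fixing $[1]$, $F_1$ is an automorphism of
$K_1(C)$, and $H$ is an affine homeomorphism of $\T(C)$, such that
\begin{equation}\label{Eq_Compat}
\tau_*(F_0(\eta)) = H(\tau)_*(\eta)
\qquad \text{for $\tau \in \T(C)$ and $\eta \in K_0(C)$.}
\end{equation}
An automorphism $\alpha$ of $C$ induces the triple $\alpha_*$ consisting of
its maps on $K$-theory and the map $\tau \mapsto \tau \circ \alpha$.

\begin{Prop}\label{P_Flip}
There is an automorphism $F = (F_0, \id, H)$ of $\Ell(C)$ such that
$F \circ F = \id$ and $F_0([q]) = [1 - q]$.
\end{Prop}

\begin{proof}
Take normalized traces in \eqref{Eq_Maps}. With $d = d(n)$, the result is
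\begin{equation}\label{Eq_Sym}
\begin{split}
\tr(f') & = \frac{1}{d + 4}
  \Biggl( \sum_{j=1}^{d} \tr(f) \circ P_j + 4 \tr(g(x_n)) \Biggr), \\
\tr(g') & = \frac{1}{d + 4}
  \Biggl( \sum_{j=1}^{d} \tr(g) \circ P_j + 4 \tr(f(x_n)) \Biggr).
\end{split}
\end{equation}
The tracial states on $C_n$ are the functionals
\[
(f, g) \mapsto \int \tr(f) \, d\mu + \int \tr(g) \, d\nu,
\]
where $\mu$ and $\nu$ are positive Borel measures on $X_n$ with
$\mu(X_n) + \nu(X_n) = 1$. Since \eqref{Eq_Sym} is symmetric in $\tr(f)$
and $\tr(g)$, the flips $(\mu, \nu) \mapsto (\nu, \mu)$ commute with the
restriction maps $\T(C_{n+1}) \to \T(C_n)$. They therefore define an affine
homeomorphism $H$ of $\T(C) = \varprojlim \T(C_n)$ with $H \circ H = \id$.

Since the spaces $X_n$ are contractible, $K_1(C) = 0$, and the normalized
traces of the two components give an identification
\[
K_0(C_n) = \tfrac{1}{r(n)} \Z \oplus \tfrac{1}{4 r(n)} \Z.
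\]
The order is coordinatewise, and $[1] = (1, 1)$. By \eqref{Eq_Sym},
\[
(\gamma_n)_*(\eta_1, \eta_2)
 = \frac{1}{d + 4} \bigl( d \eta_1 + 4 \eta_2, \ d \eta_2 + 4 \eta_1 \bigr).
\]
Let $G_n = \frac{1}{r(n)} \Z \oplus \frac{1}{r(n)} \Z \subset K_0(C_n)$.
Because $4$ divides~$d$, the map $(\gamma_n)_*$ sends all of $K_0(C_n)$
into $G_{n+1}$. Hence $K_0(C) = \varinjlim G_n$ as ordered groups. The flips
$(\eta_1, \eta_2) \mapsto (\eta_2, \eta_1)$ are order automorphisms of the
groups $G_n$, fix $(1, 1)$, and commute with the connecting maps. So they
define an order automorphism $F_0$ of $K_0(C)$ which fixes $[1]$ and
satisfies $F_0 \circ F_0 = \id$. In $G_0$ we have $[q] = (1, 0)$ and
$[1 - q] = (0, 1)$, so $F_0([q]) = [1 - q]$.

Finally, suppose that $\eta$ comes from $(\eta_1, \eta_2) \in G_n$ and that
$\tau|_{C_n}$ is given by $(\mu, \nu)$. Then both sides of
\eqref{Eq_Compat} are equal to $\eta_2 \, \mu(X_n) + \eta_1 \, \nu(X_n)$.
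\end{proof}

\section{The main theorem}\label{Sec_Main}

\begin{Thm}[Hirshberg and Phillips~\cite{HP1}]\label{T_Main}
There are a simple unital separable AH algebra $C$ with stable rank one and
an automorphism $F$ of $\Ell(C)$ such that $F \circ F = \id$ and
$F \neq \alpha_*$ for every automorphism $\alpha$ of~$C$.
\end{Thm}

\begin{proof}
Take $C$ from Construction~\ref{Cn} and $F$ from
Proposition~\ref{P_Flip}. By Lemma~\ref{L_Simple}, the algebra $C$ has the
stated properties. Suppose that $\alpha_* = F$. Then
$[\alpha(q)] = [1 - q]$, so
\begin{equation}\label{Eq_Last}
\tau(\alpha(q)) = \tau(1 - q) \qquad \text{for all $\tau \in \T(C)$.}
\end{equation}
By Lemma~\ref{L_Holds}, $q$ forces comparison, and since $\alpha$ is an
automorphism, so does $\alpha(q)$. Definition~\ref{D_Forces} involves $p$
only through the numbers $\tau(p)$. Hence \eqref{Eq_Last} implies that
$1 - q$ forces comparison, contradicting Lemma~\ref{L_Fails}.
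\end{proof}

The example also has the two additional features noted in~\cite{HP1}.

\begin{rmk}
Neither $F_0$ nor $H$ alone is induced by an automorphism of~$C$. Indeed,
by \eqref{Eq_Compat}, an automorphism inducing either one would satisfy
\eqref{Eq_Last}.
\end{rmk}

\begin{rmk}
The radii of comparison \cite[Definition~6.1]{T1} of the two corners
satisfy
\[
\rc(q C q) \leq \tfrac{3}{2} < 2 \leq \rc \bigl( (1 - q) C (1 - q) \bigr).
\]
For the first inequality, \eqref{Eq_Rankq} shows that for $n \geq 1$ the
ratio of dimension to matrix size in each summand of $q C_n q$ is at
most~$3$. So this system has mean dimension at most~$3$, and the radius of
comparison of its limit is at most half of that \cite[Theorem~6.2]{N}. For
the last inequality, let $b$ be as in the proof of Lemma~\ref{L_Fails}. That
proof shows that $q$ is not Cuntz subequivalent to~$b$, although
\[
\lim_{j \to \infty} \tau(b^{1/j}) \geq \tau(b) = \tau(q) + 2 \tau(1 - q)
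\qquad \text{for all $\tau \in \T(C)$.}
\]
Since $1 - q$ is full, $q$ and $b$ are Cuntz equivalent to matrices over
$(1 - q) C (1 - q)$, and the tracial states of this corner are the
restrictions of the functionals $\tau / \tau(1 - q)$. The inequality
follows.
\end{rmk}

\begin{thebibliography}{EHT09}

\bibitem[EHT09]{EHT}
G.~A. Elliott, T.~M. Ho, and A.~S. Toms,
\emph{A class of simple $C^*$-algebras with stable rank one},
J. Funct. Anal. \textbf{256} (2009), 307--322.

\bibitem[ELN22]{ELN}
G.~A. Elliott, C.~G. Li, and Z.~Niu,
\emph{Remarks on Villadsen algebras},
arXiv:2209.10649.

\bibitem[EN25]{EN}
G.~A. Elliott and Z.~Niu,
\emph{Remarks on Villadsen algebras, II: A generalized construction and the
comparison radius function},
arXiv:2510.13695.

\bibitem[HP23a]{HP1}
I.~Hirshberg and N.~C. Phillips,
\emph{A simple nuclear $C^*$-algebra with an internal asymmetry},
Anal. PDE \textbf{16} (2023), 711--745; arXiv:1909.10728.

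\bibitem[HP23b]{HP2}
I.~Hirshberg and N.~C. Phillips,
\emph{Simple AH algebras with the same Elliott invariant and radius of
comparison},
arXiv:2312.11203.

\bibitem[MS74]{MS}
J.~W. Milnor and J.~D. Stasheff,
\emph{Characteristic classes},
Annals of Mathematics Studies \textbf{76}, Princeton University Press, 1974.

\bibitem[Niu14]{N}
Z.~Niu,
\emph{Mean dimension and AH-algebras with diagonal maps},
J. Funct. Anal. \textbf{266} (2014), 4938--4994.

\bibitem[Tho94]{Th}
K.~Thomsen,
\emph{Inductive limits of interval algebras: the tracial state space},
Amer. J. Math. \textbf{116} (1994), 605--620.

\bibitem[Tom06]{T1}
A.~S. Toms,
\emph{Flat dimension growth for $C^*$-algebras},
J. Funct. Anal. \textbf{238} (2006), 678--708.

\bibitem[Tom08]{T2}
A.~S. Toms,
\emph{On the classification problem for nuclear $C^*$-algebras},
Ann. of Math. (2) \textbf{167} (2008), 1029--1044.

\bibitem[Tom09]{T3}
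A.~S. Toms,
\emph{Comparison theory and smooth minimal $C^*$-dynamics},
Comm. Math. Phys. \textbf{289} (2009), 401--433.

\bibitem[Vil98]{V}
J.~Villadsen,
\emph{Simple $C^*$-algebras with perforation},
J. Funct. Anal. \textbf{154} (1998), 110--116.

\end{thebibliography}

\end{document}
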